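\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cb}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\lnew}{\lambda_{\rm new}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{New eigenvalues of random $k$-lifts of large graphs:\\
the optimal dependence on $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be any graph with $n$ vertices and maximum degree $\Delta$, and let
$k\ge2$. We show that, with high probability, the new adjacency eigenvalues of a
uniformly random $k$-lift of $G$ have absolute value at most
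$2\sqrt\Delta+O(\sqrt{\ln(nk)/\ln k})$. An analogous bound holds for the
Laplacian. The best earlier bound for general $G$ and $k$ had error term
$\sqrt{\ln(nk)}$; the new error term is optimal up to a constant factor.

We also show that, for fixed $\Delta$, the new eigenvalues are at most
$2\sqrt{\Delta-1}+o(1)$ once $k^{\lfloor\Delta/2\rfloor}\gg n$. When
$\Delta\to\infty$ and $\ln k\gg\ln\Delta$, we find the threshold for outliers
and their worst-case size.

The main tool is a cancellation between two lifts of one walk, which bounds
traces of words in random permutations even when the word is much longer
than $k$.
\end{abstract}

\section{Introduction}

Fix a simple graph $G$ on $[n]=\{1,\dots,n\}$ with at least one edge, and an
integer $k\ge2$. To build a {\em $k$-lift} $G^{(k)}$, place a fibre
$\{i\}\times[k]$ over each vertex $i$, and join the fibres over the ends of each
edge by a perfect matching. In this paper a {\em random} lift is one whose
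matchings are independent and uniform. The adjacency matrix $A^{(k)}$ and the
normalized Laplacian $\sL^{(k)}$ of the lift inherit the spectra of the
corresponding matrices $A$ and $\sL$ of $G$. Their remaining eigenvalues are
called {\em new}, and form multisets ${\rm new}(A^{(k)})$ and
${\rm new}(\sL^{(k)})$. We write $\Delta$ and $d$ for the maximum and minimum
degrees of $G$, and $\lnew$ for the largest absolute value in
${\rm new}(A^{(k)})$.

The case of fixed $G$ and $k\to\infty$ is well understood. After
\cite{Fr03,LP,AG,Pu}, Bordenave \cite{Bo} and Bordenave and Collins \cite{BC}
proved that $\lnew$ is asymptotically bounded by the spectral radius of the
universal cover, which is at most $2\sqrt{\Delta-1}$. This extends Friedman's
theorem \cite{Fr08}; see \cite{HX} for a recent local law. The quantitative
version due to Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV} allows $G$
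to grow, provided that $k\gg n$.

At the other extreme are $2$-lifts of large graphs \cite{BL}. Random ones are
nearly Ramanujan when short cycles of $G$ are far apart \cite{MOP}, and
Lata\l a \cite{La} has determined $\E\lnew$ up to a constant factor for every
$G$.

Oliveira \cite{Ol} began the study of arbitrary $G$ and $k$. He proved that
$\lnew\le16\sqrt{\Delta\ln(2nk/\delta)}$ with probability at least $1-\delta$,
and asked whether $\lnew=O(\sqrt\Delta)$ when $d=\Omega(\ln n)$. The best
general bound known to us is that of Bandeira and Ding \cite{BD}:
\begin{equation}\label{eq:BD}
\E\lnew\le2(1+\eps)\sqrt\Delta+C\sqrt{\ln(nk)/\ln(1+\eps)}
\qquad(0<\eps\le1/2).
\end{equation}
Brailovskaya and van Handel \cite{BrvH} obtain the optimal leading term when
$\Delta$ exceeds a power of $\ln(nk)$. All three results get worse as $k$
grows, and Bandeira and Ding leave the true dependence on $k$ open. Our main
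result determines it. Throughout, $C$ denotes an absolute constant.

\begin{theorem}\label{thm:main}
Let $G$ and $k\ge2$ be arbitrary and let $\delta\in(0,1)$. A random $k$-lift of
$G$ satisfies
$$\Prob\left(\lnew\le2\sqrt\Delta+C\sqrt{\frac{\ln(nk/\delta)}{\ln k}}\right)
\ge1-\delta$$
and, if $d\ge1$,
$$\Prob\left(\max_{\beta\in{\rm new}(\sL^{(k)})}|1-\beta|\le
\frac2{\sqrt d}+\frac Cd\sqrt{\frac{\ln(nk/\delta)}{\ln k}}\right)\ge1-\delta.$$
\end{theorem}

Thus $\lnew=O(\sqrt\Delta)$ with high probability whenever
$\Delta=\Omega(\ln n/\ln k)$, which answers Oliveira's question for every $k$.
If $k\ge n^{0.01}$, say, then $\lnew\le2\sqrt\Delta+O(1)$ for every $G$. For
$k=n^{0.01}$, the bound \eqref{eq:BD} does not improve on the trivial bound
$\lnew\le\Delta$ until $\Delta$ is of order $\sqrt{\ln n}$.

Neither term of the adjacency bound can be improved, apart from the value of
$C$. The factor $2$ is forced by the Alon--Boppana argument. For the second
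term we use disjoint cliques, as in \cite{BL}. Suppose that
$s=\lfloor\sqrt{\ln n/\ln k}\rfloor\ge2$, and let $G$ have $\lfloor n/s\rfloor$
components that are $s$-cliques. In each of them, the vertices labelled $1$
span a clique of the lift with probability $k^{-\binom s2}\ge n^{-1/2}$. With
high probability this happens somewhere, and then $s-1$ is a new eigenvalue.
The theorem also needs the matchings to be uniform: it is false in the more
general model allowed in \cite{Ol} (see Section~\ref{sec:open}).

Our second result removes the error term when $k$ is large enough. The
{\em rank} of a connected graph is its number of independent cycles. For
$m\ge1$, let $\theta_m$ be the larger of $\sqrt{\Delta-1}$ and the supremum of
the non-backtracking spectral radii of connected subgraphs of lifts of $G$ with
rank at most $m$. Proposition~\ref{prop:rank} below gives
\begin{equation}\label{eq:thetam}
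\theta_m^2\le\max\{\Delta-1,\,2m-1\}.
\end{equation}

\begin{theorem}\label{thm:stairs}
If $\Delta\ge2$, then for all integers $k\ge2$, $m\ge1$ and all $\eps\in(0,1]$,
$$\Prob\left(\lnew>\theta_m+\frac{\Delta-1}{\theta_m}+\eps\right)\le
\left(\frac{Cm\Delta}{\eps}\right)^{8m+10}\frac n{k^m}.$$
\end{theorem}

The case $m=1$ is essentially in \cite{CGTV}, which also proves a bound of this
shape, the staircase theorem, for lifts of a fixed bouquet of loops. Taking
$m=\lfloor\Delta/2\rfloor$, we see that for fixed $\Delta$ the bound
$\lnew\le2\sqrt{\Delta-1}+o(1)$ holds with high probability, whatever the base
graph, as soon as $k^{\lfloor\Delta/2\rfloor}/n\to\infty$. For large $\Delta$
the exponent $\Delta/2$ is asymptotically sharp.

\begin{corollary}\label{cor:threshold}
Suppose that $\Delta\to\infty$, $\ln k/\ln\Delta\to\infty$ and
$\ln n/(\Delta\ln k)\to\alpha\in[0,\infty)$. Put $\Phi(\alpha)=2$ for
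$\alpha\le1/2$ and $\Phi(\alpha)=\sqrt{2\alpha}+1/\sqrt{2\alpha}$ for
$\alpha>1/2$. Then $\lnew\le(\Phi(\alpha)+o(1))\sqrt\Delta$ with probability
tending to $1$. If $G$ is a disjoint union of $(\Delta+1)$-cliques, then
$\lnew/\sqrt\Delta\to\Phi(\alpha)$ in probability.
\end{corollary}

Theorem~\ref{thm:main} is a special case of an inequality for weighted graphs.
Give the edges real weights $a_{ij}=a_{ji}$, with $a_{ij}=0$ for non-edges. Let
$P_{ij}=P_{ji}^\dag$ be the permutation matrix of the matching over $ij$, and
let $U_{ij}$ be its restriction to the space $W\subset\R^k$ of vectors with
zero sum. Define
\begin{equation}\label{eq:H}
H=\sum_{(i,j):\,ij\in E}a_{ij}\,\cb_i\cb_j^\dag\otimes U_{ij},\qquad
\sigma^2=\max_i\sum_ja_{ij}^2,\qquad\sigma_*=\max_{i,j}|a_{ij}|.
\end{equation}

\begin{theorem}\label{thm:weighted}
For all $k\ge2$ and $\delta\in(0,1)$, with probability at least $1-\delta$,
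$$\|H\|\le2\sigma+C\sigma_*\sqrt{\ln(nk/\delta)/\ln k}.$$
\end{theorem}

The proof is a non-backtracking trace argument in the tradition of
\cite{Fr08,Bo,BBK}. As in Puder's work \cite{Pu}, walks are sorted by the least
rank of a graph that they cover twice; this is a variant of the primitivity
rank of \cite{PP}. The usual estimates for words in random permutations require
the word to be shorter than a power of $k$, while we need length at least
$\ln n$ for all $k$. There are two new ingredients. Proposition~\ref{prop:trace}
is a trace bound with no restriction on the length, proved by switching the
tails of two lifted walks in the manner of Lindstr\"om--Gessel--Viennot.
Proposition~\ref{prop:count} is a count of walks that is uniform in the rank.
Theorem~\ref{thm:stairs} combines the trace bound with the polynomial method of
\cite{CGTV}.

Section~\ref{sec:prelim} sets up terminology. The estimates for lifts are in
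Section~\ref{sec:lifts}, and the results above are proved in
Section~\ref{sec:proofs}. Section~\ref{sec:open} discusses extensions and
remaining problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

The value of $C$ may change from line to line. We put
$(k)_s=k(k-1)\cdots(k-s+1)$. For a matrix $M$, we write $M^\dag$ for its
transpose, $\|M\|$ for its operator norm and $\rho(M)$ for its spectral radius.
The vectors $\cb_i$ form the standard basis, $\one$ is the all-ones vector, and
$\Pi_k=\one\one^\dag/k$. The edge set of $G$ is $E$.

\subsection{Concepts from Graph Theory}\label{sec:graphs}

Graphs are finite and simple unless we say otherwise. A connected graph $F$
with $v_F$ vertices and $e_F$ edges has rank $e_F-v_F+1$. A homomorphism
$F\to G$ is an {\em immersion} if it is injective on the neighbours of each
vertex. In that case $F$ is a subgraph of a lift of $G$: give distinct labels
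to the preimages of each vertex, and complete the resulting partial matchings.

In a walk $w=(w_0,\dots,w_T)$, {\em step} $t$ crosses the edge $w_{t-1}w_t$.
The walk {\em backtracks} at $t$ if $w_{t-1}=w_{t+1}$, and it is a {\em hike}
if it backtracks at most once. The non-backtracking matrix $B_F$ is indexed by
oriented edges of $F$. Its entry at $((x,y),(y,z))$ is $1$ if $z\ne x$, and all
other entries are $0$.

\begin{proposition}\label{prop:rank}
If $F$ is connected of rank $g\ge1$, then $\rho(B_F)^2\le2g-1$.
\end{proposition}

\begin{proof}
Deleting a leaf changes neither $g$ nor $\rho(B_F)$, so assume that all degrees
$d_u$ are at least $2$. The row sum of $B_F^2$ at $(x,y)$ is
$$\sum_{z\sim y,\,z\ne x}(d_z-1)=1+(d_y-2)+\sum_{z\sim y,\,z\ne x}(d_z-2)
\le1+\sum_u(d_u-2)=2g-1.\qedhere$$
\end{proof}

Since $B_F$ is nilpotent for a tree, \eqref{eq:thetam} follows.

\subsubsection{Frames}

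A {\em frame} of a walk $w$ in $G$ consists of a connected graph $F$, an
immersion $\phi:F\to G$, and a walk $\gamma$ in $F$ that satisfies
$\phi\circ\gamma=w$ and crosses every edge of $F$ at least twice.

Let $K\ge1$ be a real parameter. An edge of $G$ is {\em heavy} if $w$ crosses
it more than $K$ times, and {\em light} otherwise. Let $h_K(w)$ be the number
of steps that cross heavy edges. A frame is {\em tight} if each heavy edge has
exactly one preimage in $F$. In a tight frame, the heavy steps are exactly
those at which $\gamma$ uses an edge that it crosses more than $K$ times. Let
$r_K(w)$ be the least rank of a tight frame of $w$, or $\infty$ if none exists.
If $w$ has length $T$ and crosses no edge exactly once, then the subgraph it
traces is a tight frame, so $r_K(w)\le T$.

\subsubsection{Nodes and chains}

Consider a frame of rank $g$ of a hike of positive length. Then $\gamma$ is
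also a hike. Mark its two endpoints and the vertex where it backtracks, if
there is one. A {\em node} is a vertex of $F$ that is marked or has degree at
least $3$. All other vertices have degree $2$. The nodes cut $F$ into
{\em chains}, each a path or cycle from a node to a node, and $\gamma$ is a
concatenation of complete traversals of chains. The {\em kernel} is the
multigraph whose vertices are the nodes and whose edges are the chains.

If there are $b$ nodes and $c$ chains, then $c=b+g-1$ and
$\sum_{\rm nodes}(d_u-2)=2g-2$. At most three nodes are marked, and each
contributes at least $-1$ to this sum. Each other node contributes at least
$1$. Hence $b\le2g+4$, and
\begin{equation}\label{eq:chains}
c\le3g+3.
\end{equation}

\subsection{Polynomials and distributions}\label{sec:poly}

Two standard facts are needed for Theorem~\ref{thm:stairs}; both are in
\cite[Section 4]{CGTV}. The first is Markov's inequality: a real polynomial $f$
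of degree at most $D$ satisfies $\max_I|f'|\le(2D^2/|I|)\max_I|f|$ on any
interval $I$. The second is that a compactly supported Schwartz distribution
$\nu$ on $\R$ has its support in $[-R,R]$, where
$R=\limsup_{p\to\infty}|\nu(x^p)|^{1/p}$.

\section{Lifts of graphs}\label{sec:lifts}

\subsection{New eigenvalues and the non-backtracking operator}

The matrix $A^{(k)}=\sum_{(i,j)}\cb_i\cb_j^\dag\otimes P_{ij}$ preserves
$\R^n\otimes\one$, where it acts as $A$, and it preserves $\R^n\otimes W$. So
${\rm new}(A^{(k)})$ is the spectrum of $H$ for unit weights, and
$\lnew=\|H\|=\|A^{(k)}-A\otimes\Pi_k\|$. Likewise, the numbers $1-\beta$ with
$\beta\in{\rm new}(\sL^{(k)})$ form the spectrum of $H$ for the weights
$a_{ij}=(d_id_j)^{-1/2}$, where $d_i$ is the degree of $i$.

Let $B$ act on $W$-valued functions of the oriented edges of $G$ by
$$(B\xi)_{(i,j)}=\sum_{l\sim j,\,l\ne i}a_{jl}U_{jl}\,\xi_{(j,l)}.$$
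The next statement is a form of the Ihara--Bass argument; compare
\cite{BBK,BC}.

\begin{proposition}\label{prop:IB}
If $\sigma_*\le1$ and $\theta>\max\{1,\rho(B)\}$, then
$\|H\|\le\theta+\sigma^2/(\theta-1)$.
\end{proposition}

\begin{proof}
For $\theta>1$, define a symmetric operator on $\R^n\otimes W$ by
$$(M(\theta)v)_i=v_i+\sum_{j\sim i}
\frac{a_{ij}^2v_i-\theta a_{ij}U_{ij}v_j}{\theta^2-a_{ij}^2}.$$
Suppose that $M(\theta)v=0$ with $v\ne0$, and put
$\xi_{(i,j)}=(\theta v_j-a_{ij}U_{ji}v_i)/(\theta^2-a_{ij}^2)$. Then
$\sum_{l\sim j}a_{jl}U_{jl}\xi_{(j,l)}=v_j$ for all $j$. So $\xi\ne0$ and
$(B\xi)_{(i,j)}=v_j-a_{ij}U_{ji}\xi_{(j,i)}=\theta\xi_{(i,j)}$.

Thus $M(\theta)$ is invertible for all $\theta>\max\{1,\rho(B)\}$. It tends to
$I$ as $\theta\to\infty$, so it is positive definite on this range. Write
$\theta M(\theta)=\theta I-H+R$. The norms of the blocks in row $i$ of $R$ sum
to
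$$\sum_j\frac{\theta a_{ij}^2+|a_{ij}|^3}{\theta^2-a_{ij}^2}
=\sum_j\frac{a_{ij}^2}{\theta-|a_{ij}|}\le\frac{\sigma^2}{\theta-1}.$$
Hence $\|R\|\le\sigma^2/(\theta-1)$, which bounds the top eigenvalue of $H$.
For the bottom eigenvalue, change the sign of all weights.
\end{proof}

\subsection{The expected trace along a walk}

For a walk $w$ of length $T$, let $a(w)$, $P_w$ and $U_w$ be the ordered
products of $a_{w_{t-1}w_t}$, $P_{w_{t-1}w_t}$ and $U_{w_{t-1}w_t}$ over
$t=1,\dots,T$. For closed $w$, put
$$\chi_k(w)=\E\tr U_w=\E\tr P_w-1.$$
Clearly $|\chi_k(w)|\le k$. Since $\E U_{ij}=0$, we have $\chi_k(w)=0$ if $w$
crosses some edge exactly once.

\begin{proposition}\label{prop:trace}
Let $1\le K\le k/4$, and let $w$ be a closed walk of length $T\ge1$. With
$h=h_K(w)$ and $r=r_K(w)$,
$$|\chi_k(w)|\le k\cdot16^T\,k^{2h}\,(2K/k)^{r-h}.$$
\end{proposition}

\begin{proof}
We may assume that $r<\infty$.

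{\em Step 1: cancellation.} Start two particles at $(w_0,1)$ and $(w_0,2)$, and
let each follow the lift of $w$. Call their labels at time $t$ $x_t$ and $y_t$;
these are always distinct. We have
$\sum_{x\ne y}(\cb_x-\cb_y)(\cb_x-\cb_y)^\dag=2k(I-\Pi_k)$, and the law of the
lift is invariant under relabelling. Therefore
$$\chi_k(w)=\frac{k-1}2\,\E X,\qquad
X=(\cb_{x_T}-\cb_{y_T})^\dag(\cb_1-\cb_2)\in[-2,2].$$
Call step $t$ {\em isolated} if neither of the two lifted edges crossed at that
step is crossed, by either particle, at any other step.

If an isolated step exists, take the first one, $t$. Its two edges join
$x_{t-1}$ to $x_t$ and $y_{t-1}$ to $y_t$. Replace them with the edges joining
$x_{t-1}$ to $y_t$ and $y_{t-1}$ to $x_t$. In the resulting lift, the
trajectories are unchanged before time $t$ and exchanged from time $t$ on. The
set of isolated steps stays the same. So this operation is an involution on the
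lifts that have an isolated step, and it changes the sign of $X$. All lifts are
equally likely, so
\begin{equation}\label{eq:isolated}
|\chi_k(w)|\le k\,\Prob(\text{no step is isolated}).
\end{equation}

{\em Step 2: collisions are unlikely.} Order the $2T$ moves of the particles by
time, with the first particle moving first. We build a multigraph $D$, with a
homomorphism to $G^{(k)}$, on which two tokens track the particles. Initially
$D$ has two isolated vertices, one for each token. Suppose that a token is at
$z$ and its particle is about to cross the lifted edge $f$, which lies over
$e\in E$.
\begin{itemize}
\item If $e$ is heavy, or $f$ has not been crossed before, attach a new pendant
edge at $z$ and map it to $f$.
\item Otherwise $f$ has a unique preimage $\bar f$ in $D$. If $\bar f$ is
incident with $z$, the move is {\em forced}. If not, the move is a
{\em collision}, and we merge $z$ with the endpoint of $\bar f$ that has the
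same image as $z$.
\end{itemize}
The token then crosses the new edge, or $\bar f$. Let $J$ be the number of
collisions.

The {\em record} lists the collisions and, for each, the earlier move that
created $\bar f$. A move over a light edge $e$ is forced exactly when $z$ is
incident with an edge of $D$ lying over $e$. Hence $w$ and the record determine
$D$ and its projection to $G$. At most $2K$ moves lie over any light edge, so
there are at most $\binom{2T}j(2K)^j$ records with $j$ collisions.

Fix such a record, and let $L\le2T$ be the number of edges of $D$ over light
edges. Then $D$ has $2h+L$ edges and $2+2h+L-j$ vertices. Two vertices have the
prescribed labels $1$ and $2$, so there are at most $k^{2h+L-j}$ ways to label
$D$. A labelling can occur only if it sends the $L$ light edges to distinct
edges of the lift. If $s_e\le2K\le k/2$ of them lie over $e$, this has
probability at most $\prod_e1/(k)_{s_e}\le(2/k)^L$. So the record has
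probability at most $4^Tk^{2h-j}$, and
\begin{equation}\label{eq:collisions}
\Prob(J\ge r-h)\le4^Tk^{2h}\sum_{j\ge r-h}\binom{2T}j(2K/k)^j
\le16^Tk^{2h}(2K/k)^{r-h}.
\end{equation}

{\em Step 3: if no step is isolated, then $J\ge r-h$.} Take the path with
vertices $0,\dots,T$, mapped to $G$ by $w$. For each collision, say at step $t$
with $\bar f$ created at step $s$, identify $t-1$ with whichever of $s-1,s$ has
the same image in $G$. Do the same for each heavy step $t$, with $s$ the first
step across the same edge of $G$. Then fold, as in \cite{St}: while two
distinct edges share an endpoint and have the same image in $G$, identify them.

The result is a connected simple graph $F$ immersed in $G$. A vertex
identification raises the rank by at most one, and a fold does not raise it. So
$F$ has rank at most $J+h$. Each heavy edge has exactly one preimage in $F$,
and the path crosses that preimage more than $K\ge1$ times.

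We claim that there is a homomorphism $D\to F$, compatible with the maps to
$G$, that sends the $t$-th move of either token to step $t$ of the path. We
argue by induction on the moves. It extends to a new pendant edge in the
obvious way. In a forced move at step $t$, the image of $\bar f$ and the edge
of step $t$ both meet the class of $t-1$ and lie over the same edge of $G$.
They coincide because $F$ is immersed. In a collision, the two merged vertices
already have the same image in $F$, by construction of $F$, and we conclude as
for a forced move.

Now let $t$ be a light step that is not isolated. One of its lifted edges is
also crossed at a step $s\ne t$, so the two moves use the same edge of $D$. By
the claim, steps $s$ and $t$ cross the same edge of $F$. Thus, if no step is
isolated, $F$ is a tight frame and $r\le J+h$. Together with
\eqref{eq:isolated} and \eqref{eq:collisions}, this proves the proposition.
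\end{proof}

\subsection{Counting hikes}

Proposition~\ref{prop:trace} loses a power of $k$ for each heavy step. The
following count recovers the loss through the factor $\kappa^{h_K(w)/2}$.

\begin{proposition}\label{prop:count}
Suppose that $\sigma_*\le1$. Let $T,m\ge1$ be integers, and let $K\ge3$,
$\kappa\ge1$ and $\lambda$ satisfy
$$\lambda\ge\max\{\sigma,35\sqrt m\},\qquad200\kappa^2T\le K\lambda^2.$$
Then, summing over the hikes $w$ of length $T$ with $r_K(w)\le m$,
$$\sum_w|a(w)|\,\kappa^{h_K(w)/2}\le
2n\lambda^{T+2}\bigl(1+C(m/\lambda^2)^{1/3}\bigr)^T.$$
\end{proposition}

\begin{proof}
Choose a tight frame of rank at most $m$ for each $w$. We sum over $\phi$, then
over $\gamma$, and finally over $F$.

{\em Step 1: immersions.} Fix $(F,\gamma)$, of rank $g$, with $b$ nodes and $c$
chains. Let chain $\xi$ have length $\ell_\xi$ and be traversed $\mu_\xi\ge2$
times. Call it heavy if $\mu_\xi>K$. There are at most $T/K$ heavy chains. As
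$K\ge3$, they satisfy $\mu_\xi\ge4$, so
$h_K(w)/2\le\sum_{\xi\,{\rm heavy}}\ell_\xi(\mu_\xi-2)$.

As in \cite{BvH}, keep two factors of $|a(w)|$ for each edge of a spanning tree
of $F$, and bound the others by $1$. Summing out the leaves one at a time gives
$\sum_\phi|a(\phi\circ\gamma)|\le n\sigma^{2(v_F-1)}\le n\lambda^{2e_F-2g}$.
Since $T-2e_F=\sum_\xi\ell_\xi(\mu_\xi-2)$, the pair $(F,\gamma)$ contributes at
most
\begin{equation}\label{eq:contribution}
n\lambda^{T-2g}\prod_\xi z_\xi^{\mu_\xi-2},\qquad
z_\xi=\begin{cases}(\kappa/\lambda)^{\ell_\xi}&\text{if $\xi$ is heavy},\\
\lambda^{-\ell_\xi}&\text{otherwise.}\end{cases}
\end{equation}

{\em Step 2: walks in the kernel.} Fix the kernel, the chain lengths and the
set of heavy chains. For a chain $\xi$ between nodes $u,v$ of degrees
$d_u,d_v$, put $y_\xi=z_\xi+1/(4\sqrt{d_ud_v})$. Then
$z_\xi^{\mu_\xi-2}\le16d_ud_v\,y_\xi^{\mu_\xi}$, so
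$$\prod_\xi z_\xi^{\mu_\xi-2}\le16^c\prod_ud_u^{d_u}\prod_\xi y_\xi^{\mu_\xi}.$$
Let $Y$ be the symmetric $b\times b$ matrix in which $Y_{uv}$ is the sum of
$y_\xi$ over the oriented chains from $u$ to $v$. We show that $\|Y\|\le1/2$.

The terms $1/(4\sqrt{d_ud_v})$ give one quarter of the normalized adjacency
matrix of the kernel, which has norm $1/4$. Next consider $N\ge1$ chains with
$z_\xi=x^{\ell_\xi}$, where $2Nx^2\le1/100$. Because $F$ is simple, those of
length one join distinct pairs of distinct nodes, so they give a matrix of
Hilbert--Schmidt norm at most $\sqrt{2N}x\le0.1$. The longer ones give a matrix
of norm at most $2Nx^2\le0.01$. This applies to the heavy chains, with
$N\le T/K$ and $x=\kappa/\lambda$. It also applies to the other chains, with
$N\le6m$ by \eqref{eq:chains} and $x=1/\lambda$. Hence $\|Y\|\le0.47$.

The sum of $\prod_\xi y_\xi^{\mu_\xi}$ over all walks in the kernel is therefore
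at most $\one^\dag(I-Y)^{-1}\one\le2b$.

{\em Step 3: kernels.} Fix $g$ and $c$, and so $b=c-g+1$. Number the nodes, and
number the chain ends at each node. This can be done in $b!\prod_ud_u!$ ways.
The resulting numbered objects are all different, because $\gamma$ visits every
vertex and so $(F,\gamma)$ has no nontrivial automorphism.

A numbered object is specified by its degree sequence (at most $4^c$ choices),
a pairing of the $2c$ chain ends (at most $(2c-1)!!\le c^c$), the chain lengths
(at most $\binom Tc$), the set of heavy chains (at most $2^c$), and a walk in
the kernel. We have $\prod_ud_u^{d_u}/d_u!\le\exp(2c)$,
$c^c/b!\le\exp(c)\,c^{g-1}$ and $2b\le4c$. By \eqref{eq:contribution} and
Step 2, the pairs with these values of $g$ and $c$ contribute at most
$$n\lambda^T\,C^c\binom Tc\Bigl(\frac c{\lambda^2}\Bigr)^g.$$
By \eqref{eq:chains}, $g\ge c/3-1$ and $c\le6m\le\lambda^2/2$. The sum of
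$(c/\lambda^2)^g$ over $g$ is thus at most $2\lambda^2(6m/\lambda^2)^{c/3}$.
Summing over $c$ with the binomial theorem finishes the proof.
\end{proof}

\section{Main proofs}\label{sec:proofs}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
By scaling, assume that $\sigma_*=1$, so that $1\le\sigma^2\le n$. Let $T\ge2$
be even. The $(e,f)$ block of $B^{T/2+1}$ is $\sum_pa(p)a_fU_pU_f$, where $p$
ranges over the walks of length $T/2$ for which the concatenation $e,p,f$ is a
non-backtracking walk. In the squared Hilbert--Schmidt norm, $U_f$ cancels, and
a pair $p,p'$ gives the closed hike that follows $p$ and then $p'$ in reverse.
For a given hike there are at most $n$ choices of $e$, and $\sum_fa_f^2\le n$.
Consequently
\begin{equation}\label{eq:S}
\E\rho(B)^{T+2}\le n^2S,\qquad
S=\sum_{\substack{w\text{ closed hike}\\\text{of length }T}}|a(w)|\,|\chi_k(w)|.
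\end{equation}
Set $m=\lceil100T/\ln k\rceil$ and $\lambda=\max\{\sigma,35\sqrt m\}$, and let
$Z$ be the right-hand side in Proposition~\ref{prop:count}. We claim that
$S\le CkZ$.

If $k<36$, then $m\ge T$. Take $K=\max\{T,3\}$ and $\kappa=1$. Every $w$ with
$\chi_k(w)\ne0$ has $r_K(w)\le m$, so $S\le kZ$.

If $k\ge36$, take $K=\sqrt k/2$ and $\kappa=k^{1/5}$. The hypotheses of
Proposition~\ref{prop:count} hold, because $\lambda^2\ge122500\,T/\ln k$ and
$\ln k\le10k^{1/10}$. The hikes with $r_K(w)\le m$ contribute at most $kZ$. For
the others, use Proposition~\ref{prop:trace} and the inequality
$\min\{1,x\}\le x^{1/25}$. With $h=h_K(w)$ and $r=r_K(w)$, they give
$$|\chi_k(w)|\le k\min\{1,16^Tk^{(5h-r)/2}\}\le k\,2^T\kappa^{h/2}k^{-r/50}.$$
For $r>m$, apply Proposition~\ref{prop:count} with $r$ and $\lambda\sqrt{r/m}$
in place of $m$ and $\lambda$. Its right-hand side becomes
$Z(r/m)^{T/2+1}\le Z(r/m)^T$. By the choice of $m$, we have
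$k^{-r/100}\le\exp(-Tr/m)\le(2r/m)^{-T}$. So these hikes contribute at most
$$kZ\sum_{r>m}(2r/m)^Tk^{-r/50}\le kZ\sum_{r\ge1}k^{-r/100}\le CkZ,$$
and the claim follows.

By \eqref{eq:S}, we now have $\E\rho(B)^{T+2}\le Cn^3k\Lambda^{T+2}$, where
$\Lambda=\lambda+C(\lambda m)^{1/3}$. Put $\tau=\ln(nk/\delta)/\ln k\ge1$. Then
$Cn^3k/\delta\le k^{C\tau}$, so with probability at least $1-\delta$,
\begin{equation}\label{eq:rhoB}
\rho(B)\le\Lambda\exp(C\tau\ln k/T).
\end{equation}
It remains to choose $T$. Let
$$s=\max\{\sigma,\sqrt\tau\},\qquad\eta=(\tau/s^2)^{1/4}\le1,\qquad
T=2\lceil(\tau/\eta)\ln k\rceil.$$
Then $m\le C\tau/\eta=Cs^2\eta^3$. Hence $\lambda\le\sigma+Cs\eta$ and
$\Lambda\le\sigma+Cs\eta$. The exponential in \eqref{eq:rhoB} is at most
$1+C\eta$. So $\rho(B)\le\sigma+x$, where $x=C_1s\eta$ for an absolute constant
$C_1\ge1$. Note that $\sigma+x\ge s$, since either $s=\sigma$ or $\eta=1$.
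Proposition~\ref{prop:IB} with $\theta=\sigma+x+1$ gives
$$\|H\|\le2\sigma+1+\frac{x^2}{\sigma+x}\le2\sigma+1+C_1^2s\eta^2
=2\sigma+1+C_1^2\sqrt\tau.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Unit weights have $\sigma^2=\Delta$ and $\sigma_*=1$. The weights
$(d_id_j)^{-1/2}$ have $\sigma^2\le1/d$ and $\sigma_*\le1/d$. Apply
Theorem~\ref{thm:weighted} in each case.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stairs}}

In this subsection all weights equal $1$. We write $\theta=\theta_m$ and
$R=\theta+(\Delta-1)/\theta$. We follow the scheme of \cite{CGTV}. The first
proposition is their expansion in powers of $1/k$, in a form whose constants do
not depend on $G$.

\begin{proposition}\label{prop:expansion}
Let $q\ge1$. Let $S(k)$ be a fixed real linear combination of the functions
$\chi_k(w)/k$, over closed walks $w$ of length at most $q$. If $|S(k)|\le M$
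for all $k\ge2$, then there are numbers $\psi_j$, depending linearly on $S$,
such that for all $j,m\ge0$ and $k\ge2$,
$$|\psi_j|\le11M(8q^8)^j,\qquad
\Bigl|S(k)-\sum_{j=0}^m\psi_jk^{-j}\Bigr|\le23M(16q^8/k)^{m+1}.$$
\end{proposition}

\begin{proof}
Let $k\ge q$ and $x=1/k$. Classify the closed lifts of $w$ by the immersed
graph $F$ that they trace, together with the walk in $F$. If $F$ has $v_i$
vertices over $i$ and $s_e$ edges over $e$, its contribution to $\E\tr P_w/k$
is
$$\frac{\prod_i(k)_{v_i}}{k\prod_e(k)_{s_e}}
=x^{e_F-v_F+1}\,\frac{\prod_i\prod_{j<v_i}(1-jx)}{\prod_e\prod_{j<s_e}(1-jx)}.$$
Hence $S(k)=f(x)/Q(x)$, where $Q(x)=\prod_{j<q}(1-jx)^q$ and $f$ is a
polynomial of degree at most $q^2$.

Let $N=4q^4$ and $I=[0,1/N]$. Every point of $I$ is within $N^{-2}$ of some
$1/k$ with $k\ge N$, and $|f(1/k)|\le M$ at those points. Markov's inequality
gives $\max_I|f|\le M+\frac12\max_I|f|$, so $\max_I|f|\le2M$. Applying it
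repeatedly gives $|f^{(j)}(0)|\le2M(8q^8)^j$. On the complex disc
$|z|\le1/(8q^8)$ we thus have $|f|\le2\exp(1)M$. There we also have
$|Q|\ge1/2$, so $|f/Q|\le11M$.

Let $\psi_j$ be the Taylor coefficients of $f/Q$ at $0$. Cauchy's estimates
give the first bound. The second follows by summing the tail of the series if
$k\ge16q^8$. For smaller $k$ it follows from $|S(k)|\le M$ and the first bound.
\end{proof}

\begin{proposition}\label{prop:sharpcount}
The number of non-backtracking walks of length $T\ge1$ in $G$ that have a frame
of rank at most $m$ is at most $C'T^{C'}\theta^T$, where $C'$ depends only on
$G$ and $m$.
\end{proposition}

\begin{proof}
In this proof, ``polynomial'' means at most $C'T^{C'}$. By \eqref{eq:chains},
there are polynomially many choices for $F$ and its nodes. Each $F$ has at most
$n\Delta(\Delta-1)^{e_F-1}\le n\Delta\theta^{2e_F}$ immersions into $G$. There
are polynomially many choices for the times and directions of the first two
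traversals of each of the $c$ chains. The rest of $\gamma$ consists of at most
$2c+1$ non-backtracking concatenations of chains, of total length $T-2e_F$. So
it suffices to show that the number of such concatenations of length $t\le T$
is at most a polynomial times $\theta^t$.

Define a matrix $Z_\theta$ indexed by the $2c$ oriented chains. Its
$(\xi,\xi')$ entry is $\theta^{-\ell_{\xi'}}$ if $\xi'$ can follow $\xi$
without backtracking, and $0$ otherwise. For every $\theta'>\theta\ge\rho(B_F)$,
the sum of $(\theta')^{-{\rm length}}$ over the non-backtracking walks in $F$
converges. Hence $\rho(Z_{\theta'})\le1$, and $\rho(Z_\theta)\le1$ by
continuity. The entries of $Z_\theta$ lie in $[0,1]$, so Schur
triangularization gives $\|Z_\theta^s\|\le C'(s+1)^{2c}$, uniformly in $F$.
The number of concatenations of $s$ chains with length $t$ is at most
$\theta^t\,\one^\dag Z_\theta^{s-1}\one$. Now sum over $s\le T$.
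\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stairs}]
Since $\|H\|\le\Delta$, we may assume that $R+\eps<\Delta$. For a polynomial
$\varphi$, let $\nu_j(\varphi)$ be the coefficient $\psi_j$ of
$S(k)=\E\tr\varphi(H)/(nk)$. Here one can take
$M=\max_{[-\Delta,\Delta]}|\varphi|$.

For a smooth function $\varphi$, expand
$\varphi(\Delta\cos t)=\sum_{q\ge0}c_q\cos qt$. This writes $\varphi$ on
$[-\Delta,\Delta]$ as a series of rescaled Chebyshev polynomials, each bounded
by $1$. Apply Proposition~\ref{prop:expansion} term by term. The first bound
shows that each $\nu_j$ extends to a compactly supported distribution. The term
$q=0$ has no remainder, because $m\ge1$. So the second bound gives
\begin{equation}\label{eq:smooth}
\Bigl|\frac{\E\tr\varphi(H)}{nk}-\sum_{j=0}^m\frac{\nu_j(\varphi)}{k^j}\Bigr|
\le23\Bigl(\frac{16}k\Bigr)^{m+1}\sum_{q\ge1}|c_q|\,q^{8m+8}.
\end{equation}

We claim that $\nu_j$ is supported in $[-R,R]$ for $j\le m$. We have
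$\nu_j(x^p)=n^{-1}\sum_w\psi_j(w)$, where $w$ ranges over the closed walks of
length $p$ and $\psi_j(w)$ is the coefficient belonging to $\chi_k(w)/k$. By
Proposition~\ref{prop:expansion}, $|\psi_j(w)|\le11(8p^8)^j$.

Erasing backtracks turns $w$ into a non-backtracking walk $\bar w$, of some
length $T\le p$, with $\chi_k(\bar w)=\chi_k(w)$. If $T\ge1$, then
Proposition~\ref{prop:trace} with $K=T$ gives
$\chi_k(\bar w)/k=O(k^{-r_T(\bar w)})$ as $k\to\infty$. Thus $\psi_j(w)=0$
unless $T=0$ or $\bar w$ has a frame of rank at most $m$.

The walks $w$ that reduce to a given $\bar w$ lift to walks between two fixed
vertices at distance $T$ in the universal cover, which embeds in the
$\Delta$-regular tree. Assign heights in that tree so that each vertex has one
neighbour above it and $\Delta-1$ below it, and so that the final vertex is $T$
levels above the initial one. Then $\theta^{\rm height}$ is a positive
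eigenfunction of the adjacency operator with eigenvalue $R$. So there are at
most $R^p\theta^{-T}$ such walks. By Proposition~\ref{prop:sharpcount},
$|\nu_j(x^p)|$ is at most $R^p$ times a polynomial in $p$. The claim now
follows from Section~\ref{sec:poly}.

Finally, put $N=8m+10$. Take a fixed smooth even probability density on
$[-1,1]$ and rescale it to $[-\eps/(4N\Delta),\eps/(4N\Delta)]$. Let $f$ be the
convolution of $N$ copies of it with the indicator of
$\{t:|\Delta\cos t|\ge R+\eps/2\}$. Then $f(t)=\varphi(\Delta\cos t)$ for a
smooth $\varphi\ge0$ that vanishes near $[-R,R]$ and equals $1$ where
$|x|\ge R+\eps$. Moreover,
$$|c_q|\le2q^{-N}\max|f^{(N)}|\le2q^{-N}(CN\Delta/\eps)^N.$$
All $\nu_j(\varphi)$ with $j\le m$ vanish, so \eqref{eq:smooth} gives
$$\Prob(\|H\|>R+\eps)\le\E\tr\varphi(H)\le
(Cm\Delta/\eps)^{8m+10}\,nk^{-m}.\qedhere$$
\end{proof}

\subsection{Proof of the corollary}

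\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Fix $\eta>0$, and apply Theorem~\ref{thm:stairs} with
$m=\lceil(\alpha+\eta)\Delta\rceil$ and $\eps=1$. The failure probability is at
most $\exp(-(\eta-o(1))\Delta\ln k)$. The function
$\theta+(\Delta-1)/\theta$ increases for $\theta\ge\sqrt{\Delta-1}$, so
\eqref{eq:thetam} gives $\lnew\le(\Phi(\alpha+\eta)+o(1))\sqrt\Delta$. Letting
$\eta\to0$ proves the upper bound.

Now let $G$ be a disjoint union of $(\Delta+1)$-cliques. For fixed $p$,
counting closed walks in the $\Delta$-regular tree gives
$$nk\,\lnew^{2p}\ge\tr(A^{(k)})^{2p}-\tr A^{2p}\ge
\frac{nk}{p+1}\binom{2p}p(\Delta-1)^p-n\Delta^{2p}.$$
Since $\Delta^p/k\to0$ and $p$ is arbitrary, $\lnew\ge(2-o(1))\sqrt\Delta$.
This settles the case $\alpha\le1/2$.

For $\alpha>1/2$, fix $\alpha'\in(1/2,\alpha)$ and put
$s=\lfloor\sqrt{2\alpha'\Delta}\rfloor$. Then
$k^{\binom s2}\le k^{\alpha'\Delta}=o(n/\Delta)$, so with probability tending
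to $1$ the lift contains an $s$-clique $S$. Put $\theta=s-2$, which eventually
exceeds $\sqrt{\Delta-1}$, and $R=\theta+(\Delta-1)/\theta$. The function
$f=\theta^{-{\rm dist}(\cdot,S)}$ satisfies $A^{(k)}f\ge Rf$ pointwise. On $S$
there is equality, and every other vertex in the support of $f$ has a neighbour
closer to $S$.

The sum of $f^2$ over the vertices at distance $j$ from $S$ is non-increasing
in $j$, because $\theta^2\ge\Delta-1$. So the restriction $f_L$ of $f$ to
distance at most $L$ satisfies
$$f_L^\dag A^{(k)}f_L\ge R\Bigl(1-\frac1{L+1}\Bigr)\|f_L\|^2.$$
Its support has at most $\Delta^{L+2}$ vertices, so
$f_L^\dag(A\otimes\Pi_k)f_L\le\Delta^{L+3}\|f_L\|^2/k$ by Cauchy--Schwarz. For
fixed $L$, it follows that $\lnew\ge R(1-1/(L+1))-o(1)$. Since
$R/\sqrt\Delta\to\Phi(\alpha')$, we finish by letting $L\to\infty$ and
$\alpha'\to\alpha$.
\end{proof}

\section{Extensions and open questions}\label{sec:open}

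{\em Reversible Markov chains.} Let $P$ be an irreducible reversible transition
matrix on $[n]$ with zero diagonal, and lift it along independent uniform
matchings as in \cite{Ol}. It is similar, through a diagonal matrix, to the
symmetric matrix with entries $a_{ij}=\sqrt{P(i,j)P(j,i)}$. Put
$c_P=\max_i\sum_jP(i,j)P(j,i)$. By Theorem~\ref{thm:weighted}, with probability
at least $1-\delta$ the new eigenvalues of the lifted chain have absolute value
at most
$$2\sqrt{c_P}+C\max_{i,j}a_{ij}\,\sqrt{\ln(nk/\delta)/\ln k}.$$
The bound stated in \cite{Ol} is $16\sqrt{c_P\ln(nk/\delta)}$.

\medskip\noindent
{\em Non-uniform matchings.} Oliveira assumes only that the matchings are
independent and contain each possible edge with probability $1/k$.
Theorem~\ref{thm:main} cannot hold in that generality. Let $G$ be a fixed
$\Delta$-regular graph, and let the matchings be uniform cyclic shifts of
$\mathbb{Z}_k$. As $k\to\infty$, the pigeonhole principle gives a nontrivial
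character that is close to $1$ on all the shifts, so $\lnew\to\Delta$. See
\cite{ACKM} for more on abelian lifts.

\medskip\noindent
{\em What remains open.} Theorem~\ref{thm:main} is optimal as a bound in terms
of $n$, $k$ and $\Delta$, but it need not be optimal for an individual graph.
It would be interesting to determine $\E\lnew$ up to constants for every $G$
and $k$, as \cite{La} does for $k=2$. For irregular $G$, one would like to
replace $2\sqrt{\Delta-1}$ by the spectral radius of the universal cover, as
\cite{BC} does for fixed $G$. Finally, we do not know the exact analogue of the
function $\Phi$ when $k$ is at most a fixed power of $\Delta$.

\begin{thebibliography}{99}\small

\bibitem{AG} L. Addario-Berry and S. Griffiths. The spectrum of random lifts.
arXiv:1012.4097.

\bibitem{ACKM} N. Agarwal, K. Chandrasekaran, A. Kolla and V. Madan. On the
expansion of group-based lifts. arXiv:1311.3268.

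\bibitem{BD} A. S. Bandeira and Y. Ding. The spectral norm of random lifts of
matrices. arXiv:2006.06505.

\bibitem{BvH} A. S. Bandeira and R. van Handel. Sharp nonasymptotic bounds on
the norm of random matrices with independent entries. {\em Ann. Probab.} 44
(2016).

\bibitem{BBK} F. Benaych-Georges, C. Bordenave and A. Knowles. Spectral radii
of sparse random matrices. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 56
(2020).

\bibitem{BL} Y. Bilu and N. Linial. Lifts, discrepancy and nearly optimal
spectral gap. {\em Combinatorica} 26 (2006).

\bibitem{Bo} C. Bordenave. A new proof of Friedman's second eigenvalue theorem
and its extension to random lifts. arXiv:1502.04482.

\bibitem{BC} C. Bordenave and B. Collins. Eigenvalues of random lifts and
polynomials of random permutation matrices. {\em Ann. of Math.} 190 (2019).

\bibitem{BrvH} T. Brailovskaya and R. van Handel. Universality and sharp matrix
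concentration inequalities. arXiv:2201.05142.

\bibitem{CGTV} C.-F. Chen, J. Garza-Vargas, J. A. Tropp and R. van Handel. A
new approach to strong convergence. arXiv:2405.16026.

\bibitem{Fr03} J. Friedman. Relative expanders or weakly relatively Ramanujan
graphs. {\em Duke Math. J.} 118 (2003).

\bibitem{Fr08} J. Friedman. A proof of Alon's second eigenvalue conjecture and
related problems. {\em Mem. Amer. Math. Soc.} 195 (2008).

\bibitem{HX} J. Huang and R. Xu. Local law and eigenvector delocalization for
random lifts. arXiv:2610.37463.

\bibitem{La} R. Lata\l a. On the spectral norm of Rademacher matrices.
arXiv:2405.13656.

\bibitem{LP} N. Linial and D. Puder. Word maps and spectra of random graph
lifts. arXiv:0806.1993.

\bibitem{MOP} S. Mohanty, R. O'Donnell and P. Paredes. Explicit near-Ramanujan
graphs of every degree. arXiv:1909.06988.

\bibitem{Ol} R. I. Oliveira. The spectrum of random $k$-lifts of large graphs
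(with possibly large $k$). arXiv:0911.4741.

\bibitem{Pu} D. Puder. Expansion of random graphs: new proofs, new results.
{\em Invent. Math.} 201 (2015).

\bibitem{PP} D. Puder and O. Parzanchevski. Measure preserving words are
primitive. {\em J. Amer. Math. Soc.} 28 (2015).

\bibitem{St} J. R. Stallings. Topology of finite graphs. {\em Invent. Math.} 71
(1983).

\end{thebibliography}

\end{document}
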